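\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]

\title{\bf\large A maximum principle proof of the exponential convergence
of the cell density for subcritical mass in a Patlak-Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
We consider radial solutions of the parabolic-elliptic Patlak-Keller-Segel
system with critical sensitivity in a ball of $\mathbb{R}^N$, $N\geq 2$.
A.~Montaru proved that, for subcritical mass, the cell density converges
uniformly to equilibrium, at an exponential rate given by the best constant in
a Hardy type inequality. We give a short proof of this theorem, for the same
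dimensions, initial data and rates. Barriers give the decay of the cumulated
mass toward its limit, and a two-point maximum principle transfers this decay to
the density with no loss. The proof needs no Lyapunov functional, no compactness
of trajectories, no spectral theorem and no smoothing estimate, and it does not
assume that the solution converges.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Origin of the problem}

Let $N\geq 2$ be an integer and $q=\frac2N\in(0,1]$. Our subject is the large
time behaviour of problem $(PDE_m)$:
\begin{equation}\label{pde}
\boxed{u_t=x^{2-q}\,u_{xx}+u\,u_x^q}\qquad t>0,\quad 0<x\leq 1,
\end{equation}
\begin{equation}\label{bc}
u(t,0)=0,\qquad u(t,1)=m,\qquad u_x\geq 0 .
\end{equation}
It governs the cumulated mass of radial solutions of the chemotaxis system
$$\rho_t=\Delta\rho-\nabla\cdot(\rho^q\,\nabla c),\qquad -\Delta c=\rho$$
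in the unit ball of $\mathbb{R}^N$, with no flux of cells and $c=0$ on the
boundary. The cell density is recovered by $\rho(t,y)=N^N u_x(N^2t,|y|^N)$, so
convergence of $u$ in $C^1([0,1])$ means uniform convergence of $\rho$. For
$N=2$ this is the classical Keller-Segel system.

The steady states are the restrictions to $[0,1]$ of the functions
$U_a(x)=U_1(ax)$, where $U_a\in C^1([0,\infty))\cap C^2((0,\infty))$ is the
nondecreasing solution of
\begin{equation}\label{stat}
x^{2-q}\,U_a''+U_a\,(U_a')^q=0,\qquad U_a(0)=0,\qquad U_a'(0)=a .
\end{equation}
For $N=2$ one has $U_1(x)=\frac{2x}{2+x}$. For $N\geq3$, the existence,
uniqueness and boundedness of $U_a$ are proved in \cite[Section 2]{M2}. The
critical mass is
$$\boxed{M=\sup U_1<\infty}\;.$$
By (\ref{stat}), $U_1$ is concave, so $U_1'>0$ wherever $U_1<M$. Each
$m\in(0,M)$ therefore determines a unique $a=a(m)>0$ with $U_a(1)=m$.

Initial data are taken in
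$$Y_m=\{u_0\in C([0,1])\text{ nondecreasing},\ u_0'(0)\text{ exists},\
u_0(0)=0,\ u_0(1)=m\}.$$
By a global classical solution we mean a function
$$u\in C([0,\infty)\times[0,1])\cap C^{1,2}((0,\infty)\times(0,1]),
\qquad u(t)\in C^1([0,1])\ \text{ for }t>0,$$
which satisfies (\ref{pde}), (\ref{bc}) and $u(0)=u_0$. The Cauchy problem is
treated by A.~Montaru \cite{M1,M2} for $N\geq3$. For $N=2$, see P.~Biler,
G.~Karch, P.~Lauren\c cot and T.~Nadzieja \cite{BKLN}, N.~Kavallaris and
P.~Souplet \cite{KS}, and \cite{M}. We are only concerned here with the
asymptotics of the solution, about which we use nothing but the above
definition.

\subsection{Main result}

Throughout the paper,
\begin{equation}\label{hyp}
\boxed{N\geq2,\qquad 0<m<M,\qquad u_0\in Y_m}
\end{equation}
and $U=U_{a}$ with $a=a(m)$, regarded as a function on $[0,\infty)$. Let
$\lambda_1$ be the best constant in the Hardy type inequality
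\begin{equation}\label{hardy}
\int_0^1\frac{(h')^2}{(U')^q}\geq\lambda_1\int_0^1\frac{h^2}{x^{2-q}}
\qquad\text{for all }h\in H^1_0(0,1).
\end{equation}
We give a new proof of the following result of A.~Montaru \cite[Theorem 1.1]{M}.

\begin{thm}\label{main}
Assume (\ref{hyp}) and let $u$ be the global classical solution of $(PDE_m)$
starting from $u_0$. Then $\lambda_1>1$ and, for each
$\lambda\in(0,\lambda_1-1)$, there is $C=C(u_0,\lambda)>0$ such that
$$\|u(t)-U\|_{C^1([0,1])}\leq C\exp\big(-\lambda\,U'(1)^q\,t\big)
\qquad\text{for all }t\geq1 .$$
\end{thm}

The same argument also reaches the endpoint $\lambda=\lambda_1-1$, which is
excluded in \cite{M}; see Remark~\ref{better}.

For $N=2$, exponential convergence of $u$ in $L^p$, $p<\infty$, goes back to
\cite{BKLN}. The proof of Theorem~\ref{main} in \cite{M} has three stages.
Convergence in $C^1$ without a rate comes from a Lyapunov functional,
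compactness of trajectories and LaSalle's principle (in \cite{M2} for $N\geq3$,
and separately in \cite{M} for $N=2$). An energy estimate then gives the rate in
a weighted $L^2$ space. Finally, an $L^p$ bootstrap for the heat semigroup in
dimension $N+2$ leads back to $C^1$. We use none of these results, and we treat
all dimensions together.

\subsection{Exponential convergence in a weighted uniform norm}

We measure the distance to equilibrium by
$$\boxed{\mathcal N[h]=\sup_{0<x\leq1}\frac{|h(x)|}{x}}\;.$$
This norm can be estimated by comparison, and it has the same scaling as
$\|h'\|_\infty$. The main step is the following.

\begin{lem}\label{weighted}
Assume (\ref{hyp}) and let $0<\mu<(\lambda_1-1)\,U'(1)^q$. There is
$C=C(u_0,\mu)>0$ such that
$$\mathcal N[u(t)-U]\leq Ce^{-\mu t}\qquad\text{for all }t\geq0 .$$
\end{lem}

\subsection{Heuristics and related work}

Dilations $U(bx)$ solve the stationary equation. Since the nonlinearity is
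superlinear, $\theta\,U(bx)$ is a supersolution for $\theta<1$ and a subsolution
for $\theta>1$, strictly so where $U'(bx)>0$. This leaves room to move
$(\theta,b)$ toward $(1,1)$, and so to squeeze $u(t)$ onto $U$. The flat part of
$U$, which is present when $N\geq3$, does no harm: our barriers exceed $m$
there, so they cannot touch $u$. Once $u(t)$ is close to $U$, barriers
$U\pm\epsilon e^{-\mu t}\phi$ give the rate. It then remains to prove a gradient
bound, uniform in time, for $e^{\mu t}(u-U)$.

These devices have precedents. Barriers built on moving dilations of a steady
state are used by N.~Kavallaris and P.~Souplet \cite{KS} for $N=2$ and critical
mass, and by I.~Kim and Y.~Yao \cite{KY} to prove exponential convergence of the
mass function for porous medium diffusion. Fixed dilations are the
supersolutions which give global existence in \cite{M2,M}. Y.~Wang and
M.~Winkler \cite{WW} use barriers in separated variables, with a Bessel profile,
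to prove local stability of constant states in a related Neumann problem. They
reach the density by parabolic regularity and interpolation, at the cost of part
of the rate. For this last step we use instead the doubling of variables of
S.N.~Kruzhkov \cite{K}; see also B.~Andrews and J.~Clutterbuck \cite{AC}. Our
contribution lies in the choice of the barriers (\ref{W}) and of the modulus
(\ref{omega}), which handle arbitrary data and the degeneracy at $x=0$.

\medskip
\textbf{Outline of the rest of the paper.} Section~2 contains a comparison
principle. In Section~3 we show that $\lambda_1>1$ and construct the profile
$\phi$. Lemma~\ref{weighted} is proved in Section~4 and Theorem~\ref{main} in
Section~5.

\section{Preliminary results}

By (\ref{bc}) we have $0\leq u\leq m$. The concavity of $U$ and $U(1)=m<M$ give
\begin{equation}\label{conc}
0\leq xU'\leq U\leq ax\ \text{ on }[0,\infty),\qquad
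0<U'(1)\leq U'\leq a\ \text{ on }[0,1].
\end{equation}
We write
$$\mathcal PV=V_t-x^{2-q}\,V_{xx}-V\,|V_x|^q$$
and use the standard comparison principle in the following form.

\begin{lem}\label{comp}
Let $0\leq t_0<t_1$ and $Q=[t_0,t_1]\times[0,1]$. Let $V\in C(Q)$ be of class
$C^{1,2}$ on $(t_0,t_1]\times(0,1)$, with $V_x$ bounded.
\begin{itemize}
\item[i)] If $u\leq V$ on the parabolic boundary of $Q$, and $\mathcal PV\geq0$
wherever $V<m$, then $u\leq V$ in $Q$.
\item[ii)] If $u\geq V$ on the parabolic boundary of $Q$, and $\mathcal PV\leq0$
wherever $V>0$, then $u\geq V$ in $Q$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\Lambda>\sup|V_x|^q$. If i) fails, $e^{-\Lambda t}(u-V)$ has a positive
maximum at a point of $(t_0,t_1]\times(0,1)$. There $V<u\leq m$, $u_x=V_x$ and
$u_{xx}\leq V_{xx}$, so that
$$\Lambda(u-V)\leq(u-V)_t\leq(u-V)\,|V_x|^q,$$
a contradiction. For ii), argue in the same way with $e^{-\Lambda t}(V-u)$, at a
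positive maximum of which $V>u\geq0$.
\end{proof}

\section{The Hardy type inequality}

We first check that the range of rates in Theorem~\ref{main} is not empty. As in
\cite{M}, we follow the method of P.R.~Beesack \cite{B}. Replacing the function
$xU'$ used in \cite{M} by $xU'-\kappa U$ gives the strict inequality directly.

\begin{propo}\label{gap}
Let $\kappa=\frac{U'(1)}{2a}$. Then $\lambda_1\geq1+q\kappa>1$.
\end{propo}

\begin{proof}
By (\ref{conc}), $\psi=xU'-\kappa U$ satisfies $0<\psi\leq U$ on $(0,1]$. Using
(\ref{stat}) twice, we find
$$\frac{\psi'}{(U')^q}=(1-\kappa)(U')^{1-q}-\frac{U}{x^{1-q}},\qquad
-\left(\frac{\psi'}{(U')^q}\right)'=\frac{\psi+q\kappa U}{x^{2-q}}
\geq(1+q\kappa)\frac{\psi}{x^{2-q}} .$$
Let $h\in C_c^\infty((0,1))$. We multiply by $h^2/\psi$ and integrate by parts.
Since $\psi'\,(h^2/\psi)'=(h')^2-(h'-h\psi'/\psi)^2$, we obtain
$$(1+q\kappa)\int_0^1\frac{h^2}{x^{2-q}}\leq
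\int_0^1\frac{\psi'\,(h^2/\psi)'}{(U')^q}\leq\int_0^1\frac{(h')^2}{(U')^q}.$$
This extends to $H^1_0(0,1)$ by density, because
$h(x)^2\leq x\,\|h'\|_{L^2}^2$.
\end{proof}

Inequality (\ref{hardy}) enters the evolution problem only through the next
lemma, which is a Sturm type argument.

\begin{lem}\label{profile}
Let $0<\nu<(\lambda_1-1)\,U'(1)^q$. There is
$\phi\in C^1([0,1])\cap C^2((0,1])$ such that
\begin{equation}\label{phi}
x^{2-q}\phi''+q\,U\,(U')^{q-1}\phi'+(U')^q\phi=-\nu\phi\qquad\text{on }(0,1]
\end{equation}
and $\phi(x)/x$ lies between two positive constants on $(0,1]$.
\end{lem}

\begin{proof}
Set $r=1+\nu/(U')^q$, so that $r<\lambda_1$ on $[0,1]$. By (\ref{stat}),
equation (\ref{phi}) can be written
\begin{equation}\label{sturm}
-\left(\frac{\phi'}{(U')^q}\right)'=\frac{r\,\phi}{x^{2-q}} .
\end{equation}
It is solved by $\phi(x)=\int_0^x(U')^qg$ as soon as $g\in C([0,1])$ satisfies
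$$g=1-Kg,\qquad\text{where}\quad
Kg(x)=\int_0^x\frac{r(s)}{s^{2-q}}\left(\int_0^s(U')^qg\right)ds .$$
By induction, $|K^n1(x)|\leq(C_0x^q/q)^n/n!$ with $C_0=a^q\max r$. Hence
$g=\sum_{n\geq0}(-K)^n1$ is such a function, and $\phi(0)=0$, $\phi'(0)=a^q>0$.

Suppose that $\phi(x_0)=0$ for some $x_0\in(0,1]$. Then
$h=\phi\,\mathbf 1_{[0,x_0]}$ is a nonzero element of $H^1_0(0,1)$. Multiplying
(\ref{sturm}) by $\phi$ and integrating over $(0,x_0)$ gives
\begin{equation}\label{zero}
\int_0^1\frac{(h')^2}{(U')^q}=\int_0^1\frac{r\,h^2}{x^{2-q}},
\end{equation}
which contradicts (\ref{hardy}). So $\phi(x)/x$ extends to a positive continuous
function on $[0,1]$.
\end{proof}

\section{Convergence with exponential speed in the norm $\mathcal N$}

\begin{lem}\label{attract}
$\mathcal N[u(t)-U]$ is bounded on $[0,\infty)$ and tends to $0$ as
$t\to\infty$.
\end{lem}

\begin{proof}
\textbf{First step: the barriers.} For $b>0$, set
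\begin{equation}\label{W}
\boxed{W_b(x)=\theta(b)\,U(bx),\qquad\theta(b)=\sqrt{m/U(b)}}\;.
\end{equation}
Define $R>1$ by $U(R)=\sqrt{mM}\in(m,M)$, and let $\delta=U'(R)^q>0$. Let $b(t)$
be a positive solution of
\begin{equation}\label{ode}
\frac{db}{dt}=-\delta\,b^{1+q}\big(1-\theta(b)^q\big).
\end{equation}
The right-hand side is $C^1$ on $(0,\infty)$ and has the sign of $1-b$. Hence
$b(t)$ exists for all later times and tends monotonically to $1$.

Put $V(t,x)=W_{b(t)}(x)$ and $E(z)=zU'(z)/U(z)\in[0,1]$. Differentiating
(\ref{W}) and using (\ref{stat}), we get
$$V_t=\frac1b\frac{db}{dt}\Big(E(bx)-\frac{E(b)}2\Big)V,\qquad
x^{2-q}V_{xx}+V\,V_x^q=-b^q(1-\theta^q)\,U'(bx)^q\,V .$$
Therefore
$$\mathcal PV=b^q(1-\theta^q)\,V
\left[U'(bx)^q-\delta E(bx)+\frac\delta2E(b)\right],$$
and the bracket is nonnegative whenever $bx\leq R$. Moreover $V(t,0)=0$ and
$V(t,1)=\sqrt{m\,U(b)}$.
\begin{itemize}
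\item If $b<1$, then $V(t,1)\leq m$, $\theta>1$ and $bx\leq R$ on $[0,1]$. So
$\mathcal PV\leq0$.
\item If $b>1$, then $V(t,1)\geq m$ and $\theta<1$. At a point where $V<m$ we
have $U(bx)<\sqrt{m\,U(b)}\leq U(R)$, hence $bx<R$. So $\mathcal PV\geq0$ there.
\end{itemize}
To apply Lemma~\ref{comp}, it only remains to order $u$ and $V$ at one time.

\medskip
\textbf{Second step: upper bound.} Since $u_0'(0)$ exists, $\mathcal N[u_0]$ is
finite. The function $W_b$ is concave and nondecreasing, and
$W_b(R/b)=m\sqrt{M/U(b)}\geq m$. Thus, for $b>1$ large enough,
$$W_b(x)\geq\min(m,\,mbx/R)\geq u_0(x)\qquad\text{on }[0,1].$$
Let $b_+$ solve (\ref{ode}) with this value at $t=0$. Then
$u(t)\leq W_{b_+(t)}$ for all $t\geq0$. In particular
$0\leq u(t,x)\leq a\,b_+(0)\,x$, which proves the boundedness.

\medskip
\textbf{Third step: lower bound.} On $[0,2/q]\times[0,1]$, the function
$v=\frac m2\,x\,(x^q+qt-1)$ lies below $u$ on the parabolic boundary, and
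$v_t-x^{2-q}v_{xx}=-\frac m2q^2x\leq0$. Lemma~\ref{comp}~ii) gives
$u(2/q,x)\geq mx/2$. For $b<1$, concavity gives $U(b)\geq mb$, hence
$W_b(x)\leq a\sqrt b\,x$. So $W_b\leq u(2/q)$ for $b<1$ small enough. Let $b_-$
solve (\ref{ode}) with this value at $t=2/q$. Then
$$W_{b_-(t)}\leq u(t)\leq W_{b_+(t)}\qquad\text{for all }t\geq2/q .$$
The lemma follows, since $b_\pm(t)\to1$ and
$\mathcal N[W_b-U]\leq\max_{[0,1]}|W_b'-U'|\to0$ as $b\to1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weighted}]
Choose $\nu$ with $\mu<\nu<(\lambda_1-1)\,U'(1)^q$ and let $\phi$ be given by
Lemma~\ref{profile}. For $|\eta|$ small we have $U'+\eta\phi'\geq U'(1)/2$ on
$[0,1]$. As $\phi'$ and $U/\phi$ are bounded, Taylor's formula in $\eta$ gives
$$(U+\eta\phi)(U'+\eta\phi')^q=U(U')^q
+\eta\big[q\,U(U')^{q-1}\phi'+(U')^q\phi\big]+O(\eta^2)\,\phi,$$
uniformly in $x\in(0,1]$. If $\eta=\eta(t)$ satisfies
$\frac{d\eta}{dt}=-\mu\eta$, then (\ref{stat}) and (\ref{phi}) yield
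$$\mathcal P(U+\eta\phi)=\eta\,\phi\,\big[\nu-\mu+O(\eta)\big].$$
So there is $\epsilon>0$ such that $\mathcal P(U+\eta\phi)$ has the sign of
$\eta$ whenever $|\eta|\leq\epsilon$.

By Lemma~\ref{attract}, there is $T$ such that $|u(T)-U|\leq\epsilon\phi$. Since
$u=U$ at $x=0$ and $x=1$, we may apply Lemma~\ref{comp} to $U+\eta\phi$ with
$\eta=\pm\epsilon e^{-\mu(t-T)}$. This gives
$$|u(t)-U|\leq\epsilon\,e^{-\mu(t-T)}\phi\qquad\text{for all }t\geq T .$$
This is the desired estimate for $t\geq T$. On $[0,T]$, it follows from the
boundedness in Lemma~\ref{attract}.
\end{proof}

\section{Convergence with exponential speed in $C^1([0,1])$}

The last ingredient is a gradient bound which does not depend on time.

\begin{lem}\label{lip}
Let $B\geq1$ and
$k\in C([1,\infty)\times[0,1])\cap C^{1,2}((1,\infty)\times(0,1])$. Assume that
$k(1,\cdot)$ is $B$-Lipschitz and that, for $t>1$ and $0<x\leq1$,
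$$k(t,1)=0,\qquad|k|\leq Bx,\qquad|k_t-x^{2-q}k_{xx}|\leq Bx\,(1+|k_x|).$$
Then $k(t,\cdot)$ is Lipschitz with constant $3Be^{3B/q}$ for all $t\geq1$.
\end{lem}

\begin{proof}
For $d\in[0,1]$, let
\begin{equation}\label{omega}
\omega(d)=3B\int_0^d e^{3B(1-s^q)/q}\,ds .
\end{equation}
Then $3B\leq\omega'\leq3Be^{3B/q}$, and $\omega''=-3B\,d^{q-1}\omega'$ for
$d>0$. It suffices to prove that
$$Z(t,x,y)=k(t,x)-k(t,y)-\omega(|x-y|)\leq0 .$$
Otherwise, for some $T>1$, $Z$ has a positive maximum on $[1,T]\times[0,1]^2$,
at a point $(t,x,y)$. Clearly $t>1$ and $d=|x-y|>0$, so that
\begin{equation}\label{Zt}
k_t(t,x)-k_t(t,y)\geq0 .
\end{equation}
Both points lie at a distance larger than $d$ from the degenerate end. Indeed,
$$3Bd\leq\omega(d)<k(t,x)-k(t,y)\leq B(x+y)=2B\min(x,y)+Bd,$$
whence $\min(x,y)>d$.

If $x<1$, maximality in $x$ gives $|k_x(t,x)|=\omega'(d)\geq1$ and
$k_{xx}(t,x)\leq\omega''(d)$. Since $x>d$ and $q\leq1$,
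$$k_t(t,x)\leq x^{2-q}\omega''(d)+2Bx\,\omega'(d)
=Bx\,\omega'(d)\left[2-3\Big(\frac xd\Big)^{1-q}\right]<0 .$$
If $x=1$, then $k_t(t,x)=0$. In the same way, $k_t(t,y)>0$ if $y<1$, and
$k_t(t,y)=0$ if $y=1$. As $x$ and $y$ are not both equal to $1$, this
contradicts (\ref{Zt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\lambda_1>1$ by Proposition~\ref{gap}. Let $\mu=\lambda\,U'(1)^q$ and
$k=e^{\mu t}(u-U)$. Subtracting (\ref{stat}) from (\ref{pde}) gives
$$k_t-x^{2-q}k_{xx}=\big(\mu+(U')^q\big)\,k
+e^{\mu t}\,u\,\big(u_x^q-(U')^q\big).$$
By Lemma~\ref{weighted}, $|k|\leq Cx$ and $0\leq u\leq(a+C)x$. The inequality
$|s^q-1|\leq|s-1|$, valid for all $s\geq0$ and applied to $s=u_x/U'$, gives
$$e^{\mu t}\,\big|u_x^q-(U')^q\big|\leq U'(1)^{q-1}\,|k_x| .$$
Finally, $k(t,1)=0$ and $k(1,\cdot)\in C^1([0,1])$. So $k$ satisfies the
assumptions of Lemma~\ref{lip} for some $B=B(u_0,\lambda)$. Hence
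$$e^{\mu t}\,\|u(t)-U\|_{C^1([0,1])}=\|k(t)\|_{C^1([0,1])}\leq B+3Be^{3B/q}$$
for all $t\geq1$.
\end{proof}

\begin{rmq}\label{better}\rm
The proof gives more than Theorem~\ref{main}. Define
$$\mu_1=\inf\left\{\int_0^1\frac{(h')^2}{(U')^q}-\int_0^1\frac{h^2}{x^{2-q}}\ :\
h\in H^1_0(0,1),\ \int_0^1\frac{h^2}{x^{2-q}(U')^q}=1\right\}.$$
The upper bound on $\nu$ in Lemma~\ref{profile} served only to exclude
(\ref{zero}), and $\nu<\mu_1$ is enough for that. Therefore
$\|u(t)-U\|_{C^1([0,1])}=O(e^{-\mu t})$ for every $\mu<\mu_1$.

By (\ref{hardy}) and $\lambda_1>1$, a minimizing sequence $(h_n)$ is bounded in
$H^1_0(0,1)$. A subsequence converges weakly and uniformly, with
$h_n^2\leq Cx$. By lower semicontinuity and dominated convergence, its limit $h$
is a minimizer. Since $U'>U'(1)$ on $[0,1)$,
$$\mu_1\geq(\lambda_1-1)\int_0^1\frac{h^2}{x^{2-q}}>(\lambda_1-1)\,U'(1)^q .$$
Thus Theorem~\ref{main} also holds for $\lambda=\lambda_1-1$, and even this rate
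is not optimal, as was expected in \cite{M}.
\end{rmq}

\end{document}
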